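\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SP}{\mathbb{S}\mathrm{p}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Gpd}{\mathrm{Gpd}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Spc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\dia}{dia}

\title{Enlargement of stable derivators from groups}
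\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We prove that strong stable derivators on all small categories are equivalent to triangulated derivators defined only on \emph{groupoids}. The latter are systems of triangulated categories $\DD(G)$, indexed by discrete groups, with restriction, induction, coinduction and a Mackey formula. They involve no diagram with a non-invertible arrow, and they are not assumed to have a model. Consequently, a triangulated category has a derivator enhancement if and only if it has equivariant versions for all groups. Moreover, a stable combinatorial model category is determined up to Quillen equivalence by the homotopy categories of its objects with a group action.

\section{Introduction}

A derivator assigns a category of coherent diagrams to every small category. H\"ormann \cite[Corollary~1.4]{Hor17} proved that posets already carry all of this information: a derivator on posets has a unique enlargement to $\Cat$. This article treats the opposite extreme, in which every arrow of every shape is invertible.

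A derivator with domain $\Gpd$ consists of a category $\DD(G)$ for each discrete group $G$, together with restriction functors along homomorphisms and conjugation isomorphisms. The axioms say that restriction has both adjoints, that the Mackey formula holds, and that forgetting the action reflects isomorphisms. We call $\DD$ \emph{triangulated} if the $\DD(G)$ can be triangulated compatibly with restriction (Definition~\ref{def:tri}). There is no category of coherent arrows among these data, so there is no evident functorial cone. Nevertheless we have the following.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
Every triangulated derivator with domain $\Gpd$ has an enlargement to a strong stable derivator with domain $\Cat$, unique up to equivalence, whose canonical triangulations are the given ones. More precisely, restriction to $\Gpd$ is a biequivalence between these two kinds of derivators, with the cocontinuous morphisms as $1$-morphisms.
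\end{thm}

The morphisms here are only required to commute with restriction and its left adjoint. They are not assumed to be exact.

The proof has two main steps. The first is a statement of Kan--Thurston type for entire diagram categories (Theorem~\ref{thm:retract}): for every small category $I$ there is a discrete group $G$ such that the $\infty$-category $\Sp^I$ is a retract, and a Bousfield localization, of $\Sp^{BG}$. The second is that spectra keep their universal property when only groupoids are allowed as shapes (Theorem~\ref{thm:free}). The enlargement is then given by the formula
\[ \EE(I)=\Hom_!\bigl(\SP^{I^\op}|_{\Gpd},\,\DD\bigr). \]

Theorem~\ref{thm:A} characterizes the triangulated categories that have an enhancement. For this purpose the conservativity axiom can be dropped.

\begin{cor}
A triangulated category is the base of a strong stable derivator with domain $\Cat$ if and only if it is the value at the point of a $2$-functor from $\Gpd^\op$ to triangulated categories satisfying (Der1), (Der3) and (Der4).
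\end{cor}
\begin{proof}
Combine Proposition~\ref{prop:borel} with Theorem~\ref{thm:A}.
\end{proof}

\begin{cor}
Two stable combinatorial model categories $\mathcal M$, $\mathcal M'$ are connected by a zigzag of Quillen equivalences if and only if the $2$-functors $X\mapsto\Ho(\mathcal M^X)$ and $X\mapsto\Ho(\mathcal M'^X)$, from groupoids to plain categories, are equivalent.
\end{cor}
\begin{proof}
An equivalence is cocontinuous, so it extends to an equivalence of the derivators on $\Cat$. By Renaudin's theorem \cite{Ren09}, together with \cite{Dug01}, combinatorial model categories with equivalent derivators are Quillen equivalent. The converse is clear.
\end{proof}

\begin{cor}
On a strong stable derivator, (symmetric) monoidal structures whose product is cocontinuous in each variable are equivalent to such structures on its restriction to $\Gpd$.
\end{cor}
\begin{proof}
An $n$-ary morphism is a pseudonatural family of functors
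\[ \EE_1(I_1)\times\dots\times\EE_n(I_n)\to\EE(I_1\times\dots\times I_n), \]
cocontinuous in each variable \cite{GPS14}. Fixing all arguments but the first, we may view it as a pseudonatural family of objects of $\Hom_!(\EE_1,\EE^{I_2\times\dots\times I_n})$. By Theorem~\ref{thm:A}, these categories do not change when $I_1$ is restricted to groupoids. Repeating this in each variable shows that restriction is an equivalence on the categories of $n$-ary morphisms. It therefore identifies (symmetric) pseudomonoids.
\end{proof}

Restrictions of additive derivators to \emph{finite} groupoids were studied by Balmer and Dell'Ambrogio \cite{BD20} as examples of Mackey $2$-functors. Finite groups do not suffice for Theorem~\ref{thm:A}. On finite groupoids, the derivators of $D(\mathbb Q)$ and of $D(\mathbb Q)\times D(\mathbb Q)$ are both represented by a countable product of copies of the category of $\mathbb Q$-vector spaces. They are not equivalent on $\Cat$, since suspension permutes the indecomposable objects transitively only in the first.

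The formula for $\EE(I)$ is modelled on the universal properties found by Heller \cite{Hel97} and Cisinski \cite{Cis08}. Their proofs use bar constructions and prespectra as diagram shapes, and these are not available on $\Gpd$. We use acyclic groups instead, as Kan and Thurston did for spaces \cite{KT76,BDH80}. We make no claim about unstable derivators.

\section{Triangulated derivators on groupoids}

\begin{para}
A prederivator is a $2$-functor $\DD$ from $\Cat^\op$ or $\Gpd^\op$ to categories. We allow pseudofunctors, since they can be strictified. A derivator has locally small values and satisfies:
\begin{itemize}
\item[(Der1)] $\DD$ turns disjoint unions into products.
\item[(Der2)] The evaluations $x^*$ at the objects of a shape are jointly conservative.
\item[(Der3)] Each $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$.
\item[(Der4)] The base change morphisms of comma squares are invertible.
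\end{itemize}
In $\Gpd$, comma squares are homotopy pullbacks. Given (Der2) and (Der3), it suffices to check (Der4) for the pointwise formula for $f_!$, by the argument of \cite[\S1]{Gro13}.

We write $\DD^J=\DD(J\times-)$. A derivator on $\Cat$ is \emph{strong} if the functors $\dia\colon\DD([1]\times I)\to\Fun([1],\DD(I))$ are full and essentially surjective. It is \emph{stable} if it is pointed and its Cartesian and coCartesian squares coincide. The category of pseudonatural transformations that commute with all $f_!$ is denoted by $\Hom_!$.

A presentable $\infty$-category $\mathcal C$ has a derivator $\DD_{\mathcal C}(I)=\Ho\Fun(I,\mathcal C)$. We put $\HH=\DD_{\Spc}$ for spaces and $\SP=\DD_{\Sp}$ for spectra, and write $\Sph$ for the sphere spectrum. \emph{Until Section~\ref{sec:enl}, all derivators have domain $\Gpd$.}
\end{para}

\begin{defn}\label{def:tri}
A derivator with domain $\Gpd$ is \emph{triangulated} if it admits a lift to the $2$-category of triangulated categories, exact functors and natural transformations compatible with the shift.
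\end{defn}

The restriction of a strong stable derivator is triangulated \cite{Gro16}. We fix a triangulated derivator $\DD$ and a lift. Then $f_!$ and $f_*$ are exact. Each $\DD(X)$ has products and coproducts, and hence split idempotents \cite[\S1.6]{Nee01}. The derivators $\DD^X$ and $\DD^\op$ are again triangulated.

For a group $G$ we write $\DD(G)=\DD(BG)$, with $i\colon\pt\to BG$ and $p\colon BG\to\pt$. The object $|M|=i^*M$ carries an action of $G$. By (Der4) we have $|i_!A|=\bigoplus_GA$ and $|i_*A|=\prod_GA$.

The next lemma uses a ghost tower in the sense of Christensen \cite{Chr98}.

\begin{lem}\label{lem:van}
Let $M,N\in\DD(G)$. If $H^n\bigl(G;\Hom(|M|,|\Sigma^{-n}N|)\bigr)=0$ for all $n\ge0$, then $\Hom(M,N)=0$.
\end{lem}
\begin{proof}
Put $M_0=M$ and complete the counits to distinguished triangles
\begin{equation}\label{eq:tower}
M_{n+1}\xrightarrow{\ a\ } i_!|M_n|\longrightarrow M_n\xrightarrow{\ \delta\ }\Sigma M_{n+1}.
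\end{equation}
They split after applying $i^*$. For any $N'$, the $G$-modules $U_n=\Hom(|M_n|,|N'|)$ therefore lie in exact sequences
\[ 0\to U_n\to\Map(G,U_n)\to U_{n+1}\to0. \]
The invariants of the middle term are $\Hom(i_!|M_n|,N')$. Dimension shifting gives $H^1(G;U_n)=H^{n+1}(G;U_0)$.

Let $\varphi_0\colon M\to N$. Then $|\varphi_0|$ is invariant, hence zero. Suppose that $\varphi_n\colon M_n\to\Sigma^{-n}N$ satisfies $|\varphi_n|=0$. It kills the counit, so $\varphi_n=\Sigma\varphi\circ\delta$ for some $\varphi\colon M_{n+1}\to N'=\Sigma^{-n-1}N$. Since $H^1(G;U_n)=0$ for this $N'$, there is $\psi\colon i_!|M_n|\to N'$ with $|\psi a|=|\varphi|$. Then $\varphi_{n+1}=\varphi-\psi a$ satisfies $|\varphi_{n+1}|=0$ and $\varphi_n=\Sigma\varphi_{n+1}\circ\delta$.

Thus $\varphi_0$ factors through the homotopy colimit of $M_0\to\Sigma M_1\to\Sigma^2M_2\to\cdots$. This object is zero by (Der2), because $|\delta|=0$.
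\end{proof}

\begin{para}\label{par:gamma}
A space or group is \emph{acyclic} if it has the integral homology of a point. A map is \emph{acyclic} if its homotopy fibers are. Fix a non-trivial countable torsion-free acyclic group $H$, for instance Higman's group \cite{DV73}. Write $H^{(S)}$ for the group of finitely supported functions from a set $S$ to $H$, and put $\Gamma=H^{(\mathbb N)}$. This group is again countable, torsion-free and acyclic.
\end{para}

\begin{lem}\label{lem:acyc}
\begin{enumerate}
\item If $f$ is an acyclic functor of groupoids, then the counit $f_!f^*\to\id$ is invertible.
\item For the group $\Gamma$ we have $p_!i_*=0$.
\end{enumerate}
\end{lem}
\begin{proof}
1. By (Der2) and (Der4) we may take $f=p$ for an acyclic group $G$. Let $N$ be a cone of $p^*B\to i_*B$. For all $A$ and $n$, the $G$-module $\Hom(A,|\Sigma^nN|)$ has the form $\Map(G,U)/U$ with $U$ a trivial module. All its cohomology vanishes. Lemma~\ref{lem:van}, applied to the shifts of $N$, gives
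\[ \Hom(p^*A,p^*B)=\Hom(p^*A,i_*B)=\Hom(A,B). \]
So $p^*$ is fully faithful.

2. We must show that $\Hom(i_*A,p^*B)=0$. By Lemma~\ref{lem:van}, it suffices to prove that $H^n(\Gamma;T(\prod_\Gamma A))=0$ for every $n$ and every additive contravariant functor $T$ from $\DD(\pt)$ to abelian groups. We use induction on $n$, for all $T$ at once.

Write $\Gamma=H\times\Gamma'$ with $\Gamma'\cong\Gamma$, and put $T_b(C)=H^b(H;T(\prod_HC))$. These functors are additive. If $t\in H$ is non-trivial, then $t-1$ is a split epimorphism of $\prod_HC$, with a section given by finite partial sums along the cosets of $\langle t\rangle\cong\ZZ$. Hence $T_0=0$. In the Hochschild--Serre spectral sequence, the terms $H^a(\Gamma';T_b(\prod_{\Gamma'}A))$ with $a+b=n$ now vanish. For $b=0$ this is because $T_0=0$, and for $b>0$ it is the induction hypothesis.
\end{proof}

\begin{lem}\label{lem:Z}
Let $G=\ZZ$, and write $\tau$ for the action of the generator.
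\begin{enumerate}
\item The functor $\DD(\ZZ)\to\Fun(B\ZZ,\DD(\pt))$ is full and essentially surjective. Its kernel is an ideal of square zero.
\item There is a distinguished triangle $i_!|N|\to i_!|N|\to N\xrightarrow{\delta}\Sigma i_!|N|$, natural in $N$. Applying $p_!$ gives a natural triangle
\[ |N|\xrightarrow{1-\tau}|N|\to p_!N\to\Sigma|N|. \]
\item The kernel $T$ of the split epimorphism $p_!p^*\to\id$ is naturally isomorphic to $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\tau$ be an automorphism of an object $A$, and let $\iota_n\colon A\to|i_!A|$ be the summand inclusions. Let $d_\tau\colon i_!A\to i_!A$ be adjoint to $\iota_1-\iota_0\tau$. Then $|d_\tau|$ is a split monomorphism with cokernel $(A,\tau)$. So a cone of $d_\tau$ lifts $(A,\tau)$.

If $(A,\tau)$ underlies $N$, the counit $i_!A\to N$ kills $d_\tau$. It factors through a map from the cone, and this map is invertible by (Der2). This gives the triangle in 2. An equivariant map commutes with the maps $d_\tau$, so it lifts by the axiom TR3.

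A morphism $\varphi$ with $|\varphi|=0$ factors through $\delta$. It also kills every map from $\Sigma i_!|N|\cong i_!\Sigma|N|$. Hence the kernel has square zero.

For any $\varphi\colon N\to N'$, TR3 gives $\varphi'$ with $|\varphi'|=|\varphi|$ and $\delta\varphi'=\Sigma i_!|\varphi|\circ\delta$. Since $|\delta|=0$, we have $\delta(\varphi-\varphi')=0$. So $\delta$ is natural. Part 3 is part 2 for $N=p^*A$.
\end{proof}

The \emph{shear} of a morphism $f\colon A\to B$ is the automorphism $\tau(a,b)=(a,b-fa)$ of $A\oplus B$. In a stable $\infty$-category it defines an action of $\ZZ$, whose coinvariants are $\operatorname{cofib}(f)\oplus A\oplus\Sigma B$.

\begin{lem}\label{lem:dev}
Let $I$ be a small category.
\begin{enumerate}
\item Suppose that a class of objects of $\Sp^I$ contains $x_!\Sph$ for all $x\in I$ and is closed under retracts, coproducts, $\Sigma^{-1}$ and colimits over $B\ZZ$. Then it contains every object.
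\item A morphism $\theta$ in $\Hom_!(\SP^I,\DD)$ is invertible if it is invertible on the objects $x_!\Sph$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Using shears, we see that the class is closed under cofibers. It is thus a localizing subcategory containing a set of generators.

2. By (Der2) it suffices to treat $c\in\SP^I(\pt)$. The class of $c$ with $\theta_c$ invertible is closed under retracts and, by (Der2), under colimits over groupoids. Cocontinuous morphisms commute with $T$, so $\theta_{\Sigma c}\cong\Sigma\theta_c$. Now apply 1.
\end{proof}

\begin{lem}\label{lem:uniq}
If $\Sigma$ is identified with $T$ by Lemma~\ref{lem:Z}, the distinguished triangles of $\DD(X)$ do not depend on the lift.
\end{lem}
\begin{proof}
Replacing $\DD$ by $\DD^X$, we may take $X=\pt$. Given $f\colon A\to B$, choose a lift $N$ of its shear and lifts $p^*B\to N\to p^*A$ of the inclusion and the projection. Together with $|N|\to p_!N$, they give maps
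\[ B\to p_!N,\qquad \beta\colon A\oplus TB\to p_!N,\qquad\gamma\colon p_!N\to TA, \]
which make no reference to a triangulation.

Now take any lift and a distinguished triangle $(f,g,h)$ with cone $C$. The second triangle of Lemma~\ref{lem:Z}.2 is the sum of this one and two trivial ones, so $p_!N\cong C\oplus A\oplus\Sigma B$. By naturality of $\delta$, the map $\beta$ is a split monomorphism complementary to $C$, and we have $\gamma\beta=0$ and $\gamma|_C=h$. Hence $(f,g,h)$ is isomorphic to $A\to B\to\operatorname{coker}\beta\to TA$.
\end{proof}

\section{The action of spaces}

We use two facts from \cite{KT76,BDH80}. Every space receives an acyclic map from a groupoid; we call such a map a \emph{cover}. Every group embeds in an acyclic group. Recall also that acyclic maps are stable under composition and homotopy pullback. They are exactly the maps inducing isomorphisms on cohomology with all local coefficients.

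Let $Q$ be a groupoid. We identify $\HH^Q(X)$ with the homotopy category of spaces over $Q\times X$, and write $\Delta_Q\in\HH^Q(Q)$ for the diagonal.

\begin{prop}\label{prop:spaces}
Evaluation at $\Delta_Q$ is an equivalence from the category of cocontinuous morphisms $\HH^Q\to\DD$ that invert acyclic maps to $\DD(Q)$. The morphism $K\mapsto K\otimes_QM$ corresponding to $M$ sends a groupoid $(a,b)\colon Z\to Q\times X$ to $b_!a^*M$.
\end{prop}
\begin{proof}
Let $\mathbb G\subset\HH^Q$ consist of the groupoids over $Q\times X$. It is closed under $f^*$ and $f_!$. The formula $Z\mapsto b_!a^*M$ is functorial by means of the counits, pseudonatural in $X$ by (Der4), and cocontinuous. It inverts acyclic maps by Lemma~\ref{lem:acyc}.1.

In $\mathbb G$ itself we have $Z=b_!a^*\Delta_Q$, and every morphism is $b_!$ applied to a counit. So every cocontinuous morphism $\mathbb G\to\DD$ is canonically given by this formula. This proves the statement for $\mathbb G$. Since $f^*$ and $f_!$ preserve covers, it remains to show the following.

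\smallskip
$(*)$ \emph{Functors on $\mathbb G(X)$ that invert acyclic maps, and natural transformations between them, extend uniquely to such functors and transformations on $\HH^Q(X)$.}
\smallskip

Let $F$ be such a functor. Choose covers $Z_K\to K$, taking the identity for groupoids, and put $F(K)=F(Z_K)$. A \emph{lift} of $\varphi\colon K\to K'$ is a span of groupoids
\[ Z_K\xleftarrow{\ s\ }Z\xrightarrow{\ t\ }Z_{K'} \]
over $\varphi$, with $s$ acyclic. We put $F(\varphi)=F(t)F(s)^{-1}$.

A cover $Z_0$ of $Y=Z_K\times_{K'}Z_{K'}$ is a lift. Any other lift $Z$ maps to $Y$. A cover of $Z\times_YZ_0$ is then a lift which maps to both $Z$ and $Z_0$, and $F$ inverts these two maps. So $F(\varphi)$ is well defined. Lifts are composed by covering their fiber product, which gives functoriality. If $\varphi$ is acyclic, so is $Z_0\to Z_{K'}$. Finally, a natural transformation is determined by its values on the $Z_K$, and the lifts show that these values are natural in $K$.
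\end{proof}

\begin{prop}\label{prop:exact}
The functor $-\otimes_QM$ sends homotopy pushouts to homotopy Cartesian squares in the sense of \cite[\S1.4]{Nee01}.
\end{prop}
\begin{proof}
Let $K$ be the pushout of $K_1\leftarrow K_0\to K_2$. Choose covers $Z_1$, $Z_2$ of $K_1$, $K_2$, and a cover $Z_0$ of $K_0\times_{K_1\times K_2}(Z_1\times Z_2)$. Choose a faithful functor $Z_0\to BG$ with $G$ acyclic, and replace $Z_1$, $Z_2$ by their products with $BG$. Now $Z_0\to Z_1$ and $Z_0\to Z_2$ are faithful, so their homotopy pushout $Z$ is a groupoid. The map $Z\to K$ is acyclic by the Mayer--Vietoris sequence.

Let $j_k\colon Z_k\to Z$ be the three functors, and let $N\in\DD(Z)$. At a point $z\in Z$, the sequence
\[ j_{0!}j_0^*N\to j_{1!}j_1^*N\oplus j_{2!}j_2^*N\to N \]
is $z^*N$ tensored with the augmented chain complex of the Bass--Serre tree. It is therefore split exact. So a cone of the first map admits a map to $N$ which is invertible at every point, and hence invertible. Now take $N=a^*M$ and apply $b_!$.
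\end{proof}

\begin{para}\label{par:cot}
In a homotopy Cartesian square, a map is invertible if and only if the parallel map is. So the maps inverted by $-\otimes_QM$ satisfy two-out-of-three and are closed under cobase change and coproducts. They are then closed under pushouts in the arrow category, and hence under all colimits. That is, they form a strongly saturated class \cite[\S5.5.4]{HTT}.

Applying the two propositions to $\DD^\op$ gives cotensors $A^K\in\DD(X)$, for $A\in\DD(\pt)$ and a space $K$ over $X$. They commute with $f^*$ and turn $f_!$ into $f_*$. For pointed $K$, let $A^{(K)}$ be the kernel of the split epimorphism $A^K\to A^{\pt}$. This reduced cotensor sends the cofiber of a pointed map to a fiber of the induced morphism. In $\SP$ it is the function spectrum.
\end{para}

\section{Relating small categories and groups via wreath products}

\begin{para}\label{par:wreath}
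Put $\Lambda=H^{(\Gamma)}$, which is isomorphic to $\Gamma$ as a group. The group $\Gamma$ acts on $\Lambda$ by translation. The action on $\Lambda\setminus\{1\}$ is free, because $\Gamma$ is torsion-free and supports are finite.

For a poset $P$ and $q\in P$, define the acyclic groups
\[ G=\Lambda^{(P)}\rtimes\Gamma,\qquad G_q=\Lambda^{(P_{\le q})}\rtimes\Gamma. \]
We obtain a functor from $P$ to $G$-sets,
\[ V(q)=G/G_q=\Lambda^{(P\setminus P_{\le q})}, \]
whose transition maps forget coordinates. Let $h^q$ be the functor which is a point on $P_{\ge q}$ and empty elsewhere. The neutral elements define a $G_q$-equivariant inclusion $h^q\subset V$.

We consider rules $\Theta$ which assign an object $\Theta(D)\in\DD(G')$ to each group $G'$ and each $P$-diagram $D$ of pointed $G'$-spaces, and which have these properties:
\begin{itemize}
\item $\Theta$ is contravariant on the homotopy category and compatible with restriction along homomorphisms.
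\item $\Theta$ sends cofibers to fibers.
\item $\Theta(G'_+\wedge D)\cong i_*\Theta(D)$ for every diagram $D$ without action.
\end{itemize}
\end{para}

\begin{lem}\label{lem:key}
Let $\Theta$ be such a rule and let $p\colon BG_q\to\pt$. Then the inclusion $h^q\subset V$ induces an isomorphism
\[ p_!\bigl(\Theta(V_+)|_{G_q}\bigr)\longrightarrow\Theta(h^q_+) \]
in $\DD(\pt)$.
\end{lem}
\begin{proof}
Let $V^{\ge}\subset V$ agree with $V$ on $P_{\ge q}$ and be empty elsewhere. Consider the diagrams of pointed $G_q$-sets
\[ D_1=V_+/V^{\ge}_+,\qquad D_2=V^{\ge}_+/h^q_+. \]
The group $G_q$ is acyclic and acts trivially on $h^q$. By Lemma~\ref{lem:acyc}.1, it suffices to show that $p_!\Theta(D_1)=0$ and $p_!\Theta(D_2)=0$.

The factor $\Lambda$ of $G_q$ indexed by $q$ is a normal subgroup. If $v\not\ge q$, then $q$ is one of the coordinates of $V(v)$, and the transition maps between such $v$ preserve it. So the restriction of $D_1$ to $\Lambda$ has the form $\Lambda_+\wedge D$. By Lemma~\ref{lem:acyc}.2, (Der4) and (Der2), the push-forward of $\Theta(D_1)$ along $G_q\to G_q/\Lambda$ is zero. Hence $p_!\Theta(D_1)=0$.

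The acyclic normal subgroup $\Lambda^{(P_{\le q})}$ acts trivially on $D_2$. By Lemma~\ref{lem:acyc}.1 we may therefore replace $G_q$ by $\Gamma$. For $v\ge q$, the pointed set $D_2(v)$ is $V(v)$ with base point $1$.

Let $D_3$ have the same values as $D_2$ but different transition maps: an element is kept if no coordinate in its support is forgotten, and is sent to the base point otherwise. Then $D_3$ is a wedge, indexed by the finite non-empty subsets $S\subset P$, of diagrams of the form
\[ \bigl((\Lambda\setminus\{1\})^S\bigr)_+\wedge(\text{a diagram with trivial action}). \]
The $\Gamma$-sets $(\Lambda\setminus\{1\})^S$ are free. So $D_3\cong\Gamma_+\wedge D$ for some $D$, and $p_!\Theta(D_3)=0$ by Lemma~\ref{lem:acyc}.2.

It remains to show that $\Sigma D_2\simeq\Sigma D_3$ as diagrams of $\Gamma$-spaces. This is a form of the stable splitting of a product. The suspension of a pointed set is the classifying space of the reduced free group on it. Fix a total order on the finite subsets of $P$, and map the free group on $D_2(v)$ to the free group on $D_3(v)$ by
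\[ x\longmapsto\prod_{\emptyset\ne S\subset\operatorname{supp}x}x|_S. \]
This is $\Gamma$-equivariant and natural in $v$. It sends $x$ to $uxu'$, where $u$ and $u'$ are words in generators of smaller support. By induction on the size of the support, it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:retract}
For every small category $I$ there are a group $G$ and colimit-preserving functors
\[ s\colon\Sp^I\to\Sp^{BG},\qquad r\colon\Sp^{BG}\to\Sp^I \]
with $rs\simeq\id$. The right adjoint of $r$ is fully faithful.
\end{thm}
\begin{proof}
First let $I=P$ be a poset, and take $G$ and $V$ from \ref{par:wreath}. Put
\[ r(M)(q)=\Sigma^\infty_+V(q)\otimes_GM=M_{hG_q}. \]
The right adjoint is the mapping spectrum $R(Y)=\Map_P(\Sigma^\infty_+V,Y)$. At $q$, the counit $rR(Y)\to Y$ is the morphism of Lemma~\ref{lem:key} for $\DD=\SP$ and $\Theta(D)=\Map_P(\Sigma^\infty D,Y)$. So $R$ is fully faithful.

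The $\infty$-category $\Sp^P$ is the free presentable stable $\infty$-category on $P^\op$. Let $s$ be the colimit-preserving functor extending $q\mapsto R(\Sigma^\infty_+h^q)$. Then $rs$ agrees with the identity on $P^\op$, and hence everywhere.

For general $I$ there are a poset $P$ and a functor $\pi\colon P\to I$ such that $\pi^*\colon\Sp^I\to\Sp^P$ is fully faithful. One can apply the nerve-like constructions of \cite[Proposition~2.5 and Theorem~4.1]{Hor17} twice; see also \cite{BK12}. The functors $s\pi^*$ and $\pi_!r$ then have the required properties.
\end{proof}

\section{The action of spectra}

\begin{thm}\label{thm:free}
Let $\DD$ be a triangulated derivator with domain $\Gpd$, and let $Q$ be a groupoid. Evaluation at $\Sigma^\infty_+\Delta_Q$ is an equivalence
\[ \Hom_!(\SP^Q,\DD)\xrightarrow{\ \sim\ }\DD(Q). \]
Write $E\mapsto E\otimes_QM$ for the morphism corresponding to $M$. For fixed $E$, the functor $E\otimes_Q-$ is a direct summand of an exact functor.
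\end{thm}

The difficulty is that $\DD$ contains no sequential diagram with which to form $\operatorname{colim}_n\Sigma^{-n}E_n\otimes A$. We store all the desuspensions of $A$ in a single object with a group action.

\begin{proof}
\emph{Reduction to $Q=\pt$.}
Let $\Delta$ be the diagonal of $Q$ and $p\colon Q\to\pt$ the projection. For any derivator $\mathbb A$ we have cocontinuous morphisms
\[ \Delta_!p^*\colon\mathbb A\to\mathbb A^{Q\times Q},\qquad p_!\Delta^*\colon\mathbb A^{Q\times Q}\to\mathbb A. \]
They commute with cocontinuous morphisms, and by (Der4) they satisfy the triangle identities up to isomorphism. Hence $\Hom_!(\SP^Q,\DD)\simeq\Hom_!(\SP,\DD^Q)$, compatibly with evaluation. So we may assume $Q=\pt$.

\emph{Prespectra.}
Let $\mathcal V$ be the poset
\[ \bot<0<\{0',0''\}<1<\{1',1''\}<2<\cdots, \]
in which $n'$ and $n''$ are incomparable. Put $\mathcal P=\Fun(\mathcal V,\Spc)$ and $h_v=\mathcal V(v,-)$. Spectra are the objects of $\mathcal P$ which are contractible at $\bot$, $n'$, $n''$ and Cartesian on the squares $\{n,n',n'',n+1\}$. Thus we have a localization $\lambda\colon\mathcal P\to\Sp$. The $\lambda$-equivalences form the strongly saturated class generated by
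\begin{equation}\label{eq:gen}
\emptyset\to h_v\quad(v=\bot,n',n''),\qquad\qquad h_{n'}\amalg_{h_{n+1}}h_{n''}\to h_n.
\end{equation}
Let $S\colon\mathcal V\to\Spc_*$ be the sphere prespectrum. It has $S(n)=S^n$, is contractible at the other vertices, and is coCartesian on the squares. Then $\lambda(h_v)=\Sph^{(S(v))}$, naturally in $v$.

\emph{Construction.}
Apply \ref{par:wreath} to $P=\mathcal V^\op$. For $Y\in\mathcal P$, let $L(Y)=Y\times_PV$ be the homotopy coend. This is a $G$-space, $L$ preserves colimits, and $L(h_v)=V(v)$. For $C\colon\mathcal V\to\Spc_*$, put $W(C)=C\wedge_PV_+$. For $A\in\DD(\pt)$, define a cocontinuous morphism $\DD_{\mathcal P}\to\DD$ by
\[ F^C_A(Y)=L(Y)\otimes_{BG}A^{(W(C))}. \]
Lemma~\ref{lem:key}, for the rule $\Theta(D)=A^{(C\wedge_PD)}$, gives
\begin{equation}\label{eq:rep}
F^C_A(h_v)\cong A^{(C(v))},
\end{equation}
naturally in $v$ and $A$.

We claim that $F^S_A$ inverts the maps \eqref{eq:gen}. For the first family this is \eqref{eq:rep}. For the second, fix $n$ and call $C$ \emph{good} if $F^C_A$ inverts $h_{n'}\amalg_{h_{n+1}}h_{n''}\to h_n$. This map induces a transformation of exact functors on $\DD(G)$. So if two terms of a cofiber sequence of diagrams are good, the third is good as well.

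By \eqref{eq:rep} and Proposition~\ref{prop:exact}, $C$ is good if $F^C_A$ inverts two parallel edges of the square formed by $h_{n+1},h_{n'},h_{n''},h_n$. This applies when $C$ is contractible on $\{n,n',n'',n+1\}$. It also applies when $C$ is one of $(h_n)_+$, $(h_{n'})_+$, $(h_{n''})_+$. Hence the cofiber $C_0$ of
\[ S^n\wedge(h_{n'}\amalg h_{n''})_+\to S^n\wedge(h_n)_+ \]
is good. The canonical map $C_0\to S$ is an equivalence on $\{n,n',n'',n+1\}$, so $S$ is good. This proves the claim.

By \ref{par:cot} and (Der2), $F_A^S$ inverts all pointwise $\lambda$-equivalences. For each groupoid $X$, the functor $\lambda\colon\DD_{\mathcal P}(X)\to\SP(X)$ is a reflective localization at these maps. It commutes with $f^*$ and $f_!$. So $F_A^S$ descends to $F_A\in\Hom_!(\SP,\DD)$, functorially in $A$, and
\[ F_A(\Sph)=F_A^S(h_0)\cong A. \]
The last assertion of the theorem follows from the formula for $F_A^S$, since $A\mapsto A^{(W(S))}$ is a summand of the exact functor $A\mapsto A^{W(S)}$.

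\emph{Uniqueness.}
Let $F\in\Hom_!(\SP,\DD)$, and put $A=F(\Sph)$ and $W=W(S)$. We construct an isomorphism $F\to F_A$ which is natural in $F$.

In the notation of Theorem~\ref{thm:retract}, we have $\Sph^{(W)}=R(v\mapsto\lambda h_v)$. The equivalence $rR\simeq\id$ therefore gives an equivalence of colimit-preserving functors
\[ \lambda(Y)\simeq\Sigma^\infty_+L(Y)\otimes_G\Sph^{(W)}. \]
The morphism $K\mapsto F(\Sigma^\infty_+K\otimes_G\Sph^{(W)})$ is cocontinuous and inverts acyclic maps. Proposition~\ref{prop:spaces} now yields
\[ F\lambda(Y)\cong L(Y)\otimes_{BG}F(\Sph^{(W)}). \]

For a groupoid $b\colon K\to X$ we have the exchange morphism
\[ F(\Sph^K)=Fb_*b^*\Sph\longrightarrow b_*b^*A=A^K. \]
It is natural in $K$ and compatible with restriction. By $(*)$ it extends to all spaces $K$ over $X$, and it passes to reduced cotensors. Taking $K=W$, we obtain $F\lambda\to F^S_A$, and hence $\theta\colon F\to F_A$.

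On $\lambda h_0=\Sph$, the isomorphisms of Lemma~\ref{lem:key} for $\SP$ and for $\DD$ identify $\theta$ with the exchange morphism $F(\Sph^{(S^0)})\to A^{(S^0)}$. This is the identity of $A$. So $\theta$ is invertible by Lemma~\ref{lem:dev}.2.
\end{proof}

\section{Enlargement}\label{sec:enl}

For the uniqueness statement we need the classical universal property of spectra. It says that for a strong stable derivator $\EE'$ with domain $\Cat$, evaluation at the Yoneda object is an equivalence
\begin{equation}\label{eq:classical}
\Hom_!(\SP^{I^\op},\EE')\xrightarrow{\ \sim\ }\EE'(I),
\end{equation}
where the morphisms are defined on all of $\Cat$. See \cite{Hel97,Cis08}, \cite[Appendix~A.3]{CT11} and \cite{Col19}.

\begin{thm}\label{thm:main}
Let $\DD$ be a triangulated derivator with domain $\Gpd$. Then
\[ \EE(I)=\Hom_!\bigl(\SP^{I^\op}|_{\Gpd},\,\DD\bigr) \]
defines a strong stable derivator with domain $\Cat$. Its restriction to $\Gpd$ is equivalent to $\DD$, and its canonical triangulations agree there with the given ones. The construction $\DD\mapsto\EE$ and restriction to $\Gpd$ are mutually inverse biequivalences, with the cocontinuous morphisms as $1$-morphisms.
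\end{thm}

\begin{proof}
We first record the functoriality of $\EE$. Let $\mathfrak P$ be the $2$-category whose objects are the small categories and whose Hom-categories are
\[ \mathfrak P(I,J)=\Ho\Fun^L(\Sp^I,\Sp^J)\simeq\Ho\Fun(I^\op\times J,\Sp). \]
Here $\Fun^L$ denotes colimit-preserving functors, and the object on the right is called the \emph{kernel}. Reading a kernel in the other direction turns $\Phi\in\mathfrak P(I,J)$ into a colimit-preserving functor $\Sp^{J^\op}\to\Sp^{I^\op}$. Precomposition with it gives a functor $\EE(I)\to\EE(J)$, which we also call $\Phi$.

Thus $\EE$ is a pseudofunctor on $\mathfrak P$, additive on the Hom-categories. Composing with $u\mapsto u^*$ makes it a prederivator. Its values are additive and have split idempotents, because those of $\DD$ do.

By Theorem~\ref{thm:free} we have $\EE(X)\simeq\DD(X)$ for groupoids $X$. This is pseudonatural, because the Yoneda objects are compatible with functors and natural transformations of groupoids. Under it, a $1$-morphism between groupoids with kernel $E$ acts as $E\otimes_Q-$.

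By Theorem~\ref{thm:retract}, each $I$ is a retract of some $BG$ in $\mathfrak P$. We therefore have functors, natural in $J$,
\begin{equation}\label{eq:ret}
\EE(J\times I)\xrightarrow{\ s\ }\EE(J\times BG)\xrightarrow{\ r\ }\EE(J\times I),\qquad rs\cong\id.
\end{equation}
In particular $\EE(I)$ is locally small. We use below that a retract of an equivalence is an equivalence.

(Der1) Choose retractions for the categories $I_a$ separately. Then $\EE(\coprod I_a)\to\prod\EE(I_a)$ is a retract of the equivalence $\DD(\coprod BG_a)\to\prod\DD(G_a)$.

(Der2) This is Lemma~\ref{lem:dev}.2.

(Der3) and (Der4) The adjunctions $u_!\dashv u^*$ and the invertible base change morphisms of $\SP$ lie in $\mathfrak P$, so $\EE$ inherits them. The right adjoints $u_*$ exist by Lemma~\ref{lem:right} below. Their base change morphisms are adjoint to those of the $u_!$.

\emph{Stability.} Let $u$ and $w$ be the inclusions of the span and of the cospan into the square. In $\SP$ the functor $w_*$ preserves colimits, so the adjunction $w^*\dashv w_*$ also lies in $\mathfrak P$. Stability says that $u_!\to w_*w^*u_!$ and $u_!u^*w_*\to w_*$ are invertible. These $2$-morphisms are invertible in $\mathfrak P$, and hence for $\EE$.

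\emph{Strongness.} For groupoids this is Lemma~\ref{lem:strong} below. By \eqref{eq:ret}, the functor $\dia$ for $I$ is a retract of the functor $\dia$ for $BG$. So it is also full and essentially surjective.

The canonical triangulations of $\EE$ give a second lift of $\DD$. It agrees with the first by Lemma~\ref{lem:uniq}.

A cocontinuous morphism $\DD\to\DD'$ induces, by postcomposition, a pseudonatural transformation of pseudofunctors on $\mathfrak P$. In particular it induces a cocontinuous morphism of the enlargements. So $\DD\mapsto\EE$ is a pseudofunctor, and the equivalence $\EE|_{\Gpd}\simeq\DD$ is natural in $\DD$.

Conversely, let $\EE'$ be a strong stable derivator with domain $\Cat$. Restriction of morphisms gives functors
\[ \EE'(I)\ \simeq\ \Hom_!(\SP^{I^\op},\EE')\longrightarrow\Hom_!\bigl(\SP^{I^\op}|_{\Gpd},\,\EE'|_{\Gpd}\bigr). \]
The second one is pseudonatural in $\EE'$ and in $I\in\mathfrak P$. When $I$ is a groupoid it is an equivalence, by \eqref{eq:classical} and Theorem~\ref{thm:free}. Since every $I$ is a retract of a groupoid in $\mathfrak P$, it is always an equivalence.
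\end{proof}

Two lemmas remain to be proved. They use only the functoriality of $\EE$ described at the start of the proof.

\begin{lem}\label{lem:right}
For every $\Phi\in\mathfrak P(I,J)$, the functor $\Phi\colon\EE(I)\to\EE(J)$ has a right adjoint.
\end{lem}
\begin{proof}
Since idempotents split, a retract of a representable functor on $\EE(I)$ is representable.

\emph{Groupoids.} Let $I=Q$ and $J=X$ be groupoids. We apply Lemma~\ref{lem:dev}.1 to the class of kernels $E$ for which $E\otimes_Q-$ has a right adjoint. The generators act as $x_!q^*$, which has the right adjoint $q_*x^*$. The class is closed under retracts. It is closed under coproducts because $\DD(Q)$ has products, and under $\Sigma^{-1}$ by Lemma~\ref{lem:Z}.3.

Let $E$ be a kernel with an action of $\ZZ$, such that $|E|$ is in the class. Let $B\in\DD(X)$, and consider the functor
\[ \mathcal H(M)=\Hom(E_{h\ZZ}\otimes_QM,\,B). \]
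It is cohomological by the last assertion of Theorem~\ref{thm:free}. The natural triangle of Lemma~\ref{lem:Z}.2 for $\DD^X$ places $\mathcal H$ in the middle of an exact sequence of five functors, of which the other four are representable. On a triangulated category, finitely presented functors are closed under kernels, cokernels and extensions. So there is a presentation
\[ \Hom(-,C_1)\to\Hom(-,C_0)\to\mathcal H\to0. \]
Let $C_2$ be a cone of $C_1\to C_0$. Then $\mathcal H$ is the image of $\Hom(-,C_0)\to\Hom(-,C_2)$. Since $\mathcal H$ is cohomological, its generating element in $\mathcal H(C_0)$ lifts to $\mathcal H(C_2)$. This lift is a retraction of $\mathcal H\subset\Hom(-,C_2)$. So $\mathcal H$ is representable, and $E_{h\ZZ}$ is in the class.

\emph{The general case.} Choose $s,r$ for $I$ and $s',r'$ for $J$. By the first case, $\Psi=s'\Phi r$ and $e=sr$ have right adjoints $\Psi^R$ and $e^R$. As a functor of $Y$, the group $\Hom(\Phi Y,B)$ is a retract of
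\[ \Hom(s'\Phi Y,s'B)\cong\Hom(sY,M),\qquad M=\Psi^Rs'B. \]
In turn, $\Hom(sY,M)$ is a retract of $\Hom(Y,re^RM)$. To see this, regard $\varphi\colon sY\to M$ as a map $esY\to M$, take its adjoint $sY\to e^RM$, and apply $r$. Applying $s$ and composing with the counit $ee^RM\to M$ recovers $\varphi$.
\end{proof}

\begin{lem}\label{lem:strong}
For a groupoid $X$, the functor $\dia\colon\EE([1]\times X)\to\Fun([1],\EE(X))$ is full and essentially surjective.
\end{lem}
\begin{proof}
Let $\Phi\in\mathfrak P([1]\times X,B\ZZ\times X)$ send an arrow to its shear. Let $\Psi$, in the other direction, send $N$ to the arrow $1-\tau\colon|N|\to|N|$. Then
\[ \Psi\Phi(A\to B)\simeq(A\to B)\oplus(0\to A)\oplus(B\to0) \]
naturally, so the identity is a direct summand of $\Psi\Phi$ in $\mathfrak P$. Underlying diagrams are described by $1$- and $2$-morphisms of $\mathfrak P$. Hence the same formulas give the effect of $\Phi$, $\Psi$ and this splitting on underlying diagrams in $\EE$. We apply Lemma~\ref{lem:Z}.1 to $\DD^X$.

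A morphism $g\colon\dia Y\to\dia Y'$ gives an equivariant map of shears, which lifts to $\tilde g\colon\Phi Y\to\Phi Y'$. The composite
\[ Y\to\Psi\Phi Y\xrightarrow{\Psi\tilde g}\Psi\Phi Y'\to Y' \]
lifts $g$. So $\dia$ is full.

The functor $\Phi$ is faithful, and it maps the kernel of $\dia$ into an ideal of square zero. So the kernel of $\dia$ has square zero.

Finally, let $f$ be a morphism in $\EE(X)$, and let $N$ lift its shear. Then $f$ is a direct summand of $\dia\Psi N$. The corresponding idempotent lifts to an idempotent of $\Psi N$, because $\dia$ is full with kernel of square zero. Its image lifts $f$.
\end{proof}

We finish by removing (Der2) from the hypotheses, as announced in the introduction.

\begin{prop}\label{prop:borel}
Let $\DD$ be a $2$-functor from $\Gpd^\op$ to locally small triangulated categories which satisfies (Der1), (Der3) and (Der4). Let $\mathcal N(X)\subset\DD(X)$ consist of the objects that vanish at every point of $X$. Then $X\mapsto\DD(X)/\mathcal N(X)$ is a triangulated derivator, with the same value at the point as $\DD$.
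\end{prop}
\begin{proof}
Let $\mathcal L(X)$ be the localizing subcategory generated by the objects $x_!A$. Its right orthogonal is $\mathcal N(X)$. For $X=BG$, the homotopy colimit $M'$ of the tower built from \eqref{eq:tower} lies in $\mathcal N(X)$. The map $M\to M'$ has its fiber in $\mathcal L(X)$, because all maps of the tower become invertible in the quotient by $\mathcal L(X)$, and the quotient functor preserves coproducts. By (Der1), such a decomposition exists for every $X$. Hence
\[ \mathcal L(X)\simeq\DD(X)/\mathcal N(X). \]
The quotients are therefore locally small and satisfy (Der1). They satisfy (Der2) by construction.

The functors $f^*$ preserve $\mathcal N$ and the functors $f_!$ preserve $\mathcal L$, so left adjoints exist on the quotients. Right adjoints exist by the dual argument. The inclusion of a homotopy fiber of $f$ is faithful, and by (Der4) restriction along a faithful functor preserves $\mathcal L$. So the pointwise formula for $f_!$ passes to the quotients, which gives (Der4).
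\end{proof}

\end{document}
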